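\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\title{The onset of Melnikov chaos in a modified Rayleigh--Duffing
oscillator with $\phi^6$ potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the forcing amplitude at which horseshoes appear near the
separatrix of a weakly perturbed modified Rayleigh--Duffing oscillator with
$\phi^6$ potential, a model of ship rolling. The onset is governed by sums of
Melnikov functions around cycles. For a single well it does not depend on the
quadratic damping, and it can be smaller than the classical threshold by an
arbitrarily large factor. Below it, every motion that stays near the separatrix
becomes periodic. Above it there are horseshoes, even when no Melnikov function
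has a zero. For almost every forcing they exist for a set of perturbation sizes
of logarithmic density one. For three wells we find the exact threshold of each
of four cycles. Their minimum is the onset under an explicit inequality, and
otherwise we obtain bounds.
\end{abstract}

\noindent{\bf Keywords:} modified Rayleigh--Duffing oscillator, Melnikov
criterion, separatrix map, quadratic damping, ship rolling

\section{Introduction}

A common way to judge how damping affects the safety of a rolling ship is to ask
how strong the waves must be before chaotic motions appear near the boundary of
the safe region. Melnikov's method has been used for this purpose with biased
ships [Falzarano et al., 1992], with general damping laws [Bikdash et al., 1994]
and with restoring moments of high degree [Scolan, 1997].

This paper concerns the equation
\begin{equation}\label{source}
\ddot x+\mu(1-\dot x^2)\dot x+\beta\dot x^2+k_1x\dot x+x+\lambda x^3+\delta x^5
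=F\cos\omega t
\end{equation}
with small $\mu,\beta,k_1,F$. Miwadinou et al.\ [2015] treated each separatrix
of (\ref{source}) by itself. They took as the threshold of chaos the forcing at
which its Melnikov function acquires a zero, and concluded that $\beta$ and $k_1$
shift the threshold. In the rigorous form of this criterion, a homoclinic orbit
gives a horseshoe when its Melnikov function has a simple zero. A heteroclinic
cycle does so when both of its functions have one [Bertozzi, 1988]; Yagasaki
[2023] applies this to a cycle whose two functions differ. These conditions are
only sufficient.

Several works go further. Rom-Kedar [1995] and Litvak-Hinenzon and Rom-Kedar
[1997] detect two-pulse homoclinic orbits with a secondary Melnikov function,
which depends on the size of the perturbation. Gonchenko et al.\ [2013] describe
the homoclinic zones of a forced figure-eight with a dissipative saddle. Wang and
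Ott [2011] find chaos near a dissipative loop whose perturbed manifolds do not
meet. Subharmonic resonances are known to accumulate on a separatrix [Greenspan
and Holmes, 1984]. Morozov and Kostromina [2014] reduce the resonances of an
asymmetric Duffing--van der Pol equation to a pendulum with torque, and point out
that Melnikov's formula does not cover its large separatrix loop. To our
knowledge, matching necessary and sufficient conditions for chaos have not been
given for an asymmetrically perturbed cycle.

Our aim is to give such conditions for (\ref{source}). Suppose that the Melnikov
function of the separatrix $e$ has mean $m_e$ and amplitude $FC_e$. We prove that
the threshold of chaos along a cycle $\gamma$ of separatrices is
\begin{equation}\label{main}
F_\gamma=\frac{\bigl|\sum_{e\in\gamma}m_e\bigr|}{\sum_{e\in\gamma}C_e},
\end{equation}
whereas the classical criterion requires $F>\max_{e\in\gamma}|m_e|/C_e$. The main
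step is to show that the resonances close to the separatrix contain horseshoes.
We do this by continuing the separatrix map analytically, in the frequency, to a
map covered by a theorem of Ushiki [1980].

Section 2 describes the model. Section 3 proves (\ref{main}) and applies it to
the single well and to three wells. Section 4 compares the result with the
classical criterion, and Section 5 discusses its scope.

\section{Description of the model}

We make the small parameter explicit and write
\begin{equation}\label{sys}
\dot x=y,\qquad \dot y=-V'(x)+\eps\,[\,Q(x,y)+F\cos\omega t\,],
\end{equation}
\[
V=\tfrac12x^2+\tfrac14\lambda x^4+\tfrac16\delta x^6,\qquad
Q=-\mu(1-y^2)y-\beta y^2-k_1xy .
\]
Here $\mu,\beta,k_1\in\mathbb R$ and $F,\omega>0$ are fixed, and $\eps>0$ is
small. The energy is $H=y^2/2+V(x)$. There are two cases:
\begin{itemize}
\item a single well, when $\delta<0$;
\item three wells, when $\lambda<0<\delta$ and $\lambda^2>4\delta$.
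\end{itemize}
Let $a$ be the smallest positive zero of $V'$. The points $(\pm a,0)$ are saddles
with eigenvalues $\pm\Lambda$, where $\Lambda^2=-V''(a)$. For small $\eps$ they
continue to hyperbolic periodic solutions, the \emph{saddle orbits}. Put
\[
r=\frac{4\delta a^4}{3\Lambda^2},\qquad \Psi=\frac{1-r}{1+r},\qquad
\nu=\frac\omega\Lambda .
\]
The level $H=V(a)$ is
\begin{equation}\label{level}
y^2=\frac{\Lambda^2}{4a^2}(a^2-x^2)^2\Bigl[1+r\Bigl(1-\frac{x^2}{a^2}\Bigr)\Bigr].
\end{equation}
Since $V(a)>0$, we have $r>-1$. Hence $\Psi>1$ for a single well and $|\Psi|<1$
for three wells. The level contains an upper and a lower heteroclinic orbit, $U$
and $D$. With three wells it also contains a right and a left homoclinic orbit,
$R$ and $L$. They are given by
\begin{align*}
x_U=-x_D&=\frac{a\sqrt2\,\sinh(\Lambda t/2)}{(\cosh\Lambda t+\Psi)^{1/2}},&
y_U=-y_D&=\frac{a\Lambda(1+\Psi)\cosh(\Lambda t/2)}
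{\sqrt2\,(\cosh\Lambda t+\Psi)^{3/2}},\\
x_R=-x_L&=\frac{a\sqrt2\,\cosh(\Lambda t/2)}{(\cosh\Lambda t-\Psi)^{1/2}},&
y_R=-y_L&=-\frac{a\Lambda(1+\Psi)\sinh(\Lambda t/2)}
{\sqrt2\,(\cosh\Lambda t-\Psi)^{3/2}} .
\end{align*}
All four satisfy
\begin{equation}\label{tail}
\bigl||x_e(t)|-a\bigr|\sim a(1+\Psi)e^{-\Lambda|t|}\qquad(|t|\to\infty).
\end{equation}

We call these orbits \emph{edges}, and write $\Gamma$ for their union with the
saddles. Let $\Sigma_e$ be a short segment transverse to the edge $e$ at its point
$t=0$. A solution near $\Gamma$ moves from one edge to the next in one of two
ways. At a \emph{turn} ($UD$, $DU$, $RR$, $LL$) its velocity changes sign. At a
\emph{pass} ($UR$, $RD$, $DL$, $LU$) it goes over the top of the potential. By a
\emph{cycle} we mean a closed word made only of turns or only of passes:
\[
\gamma_0=(U,D),\qquad\gamma_R=(R),\qquad\gamma_L=(L),\qquad
\gamma_{\rm out}=(U,R,D,L).
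\]
A single well has only the cycle $\gamma_0$.

Let $N$ be a neighbourhood of $\Gamma$. A solution \emph{follows $\gamma$ in $N$}
if it stays in $N$ and crosses the sections of $\gamma$ in cyclic order
indefinitely. A \emph{horseshoe along $\gamma$} is a hyperbolic Smale horseshoe of
the return map to one of these sections (with time taken modulo $2\pi/\omega$)
whose solutions follow $\gamma$. It gives transverse homoclinic orbits and
positive topological entropy.

We call the system \emph{regular near $\Gamma$} if there is an $N$ such that, for
all small $\eps$, every solution that stays in $N$ for $t\ge0$ tends to a saddle
orbit. In that case $N$ contains no horseshoe and carries no entropy.

\section{Melnikov analysis}

The Melnikov function of the edge $e$ is
\[
M_e(\tau)=\int_{-\infty}^{\infty}y_e(t)\,
\bigl[Q(x_e(t),y_e(t))+F\cos\omega(t+\tau)\bigr]\,dt .
\]
By parity,
\begin{equation}\label{mel}
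\begin{aligned}
M_{U,D}&=m_{U,D}\pm FC_1\cos\omega\tau,&\qquad m_{U,D}&=-\mu A_1\mp\beta B,\\
M_{R,L}&=m_{R,L}\pm FC_2\sin\omega\tau,&\qquad m_{R,L}&=-\mu A_2\mp k_1K .
\end{aligned}
\end{equation}
Here $A_1=\int(y_U^2-y_U^4)\,dt$ and $A_2=\int(y_R^2-y_R^4)\,dt$. Integration in
$x$ along (\ref{level}) gives
\[
B=\int y_U^3\,dt=\frac{4\Lambda^2a^3(7+6r)}{105},\qquad
K=\int x_Ry_R^2\,dt=\frac{2\Lambda a^3}{15r^2}.
\]
In terms of Legendre functions, the amplitudes are
\begin{equation}\label{amp}
C_1=\frac{2\pi a\nu}{\sinh\pi\nu}\operatorname{Re}P_{i\nu}(\Psi),\qquad
C_2=-\frac{2\pi a\nu}{\sinh\pi\nu}\operatorname{Im}P_{i\nu}(-\Psi).
\end{equation}
To derive (\ref{amp}), start from Mehler's formula [Erd\'elyi et al., 1953,
Ch.~3],
\[
\int_{-\infty}^\infty\frac{e^{i\nu\xi}\,d\xi}{(\cosh\xi+w)^{1/2}}
=\frac{\sqrt2\,\pi\,P_{-1/2+i\nu}(w)}{\cosh\pi\nu},\qquad w>-1 .
\]
Differentiating in $w$ and replacing $\nu$ by $\nu\mp i/2$ gives the Fourier
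transforms of $e^{\pm\xi/2}(\cosh\xi+w)^{-3/2}$. Their sum at $w=\Psi$ and their
difference at $w=-\Psi$ give the transforms of $y_U$ and $y_R$. These reduce to
(\ref{amp}) by the identities
$(w\pm1)(P_n'\mp P_{n-1}')=n(P_n\pm P_{n-1})$ and
$P_{i\nu-1}=\overline{P_{i\nu}}$. The Mehler--Dirichlet formula
\begin{equation}\label{md}
P_{i\nu}(\cos\varphi)=\frac{\sqrt2}{\pi}\int_0^\varphi
\frac{\cos\frac u2\cosh\nu u-i\sin\frac u2\sinh\nu u}
{\sqrt{\cos u-\cos\varphi}}\,du
\end{equation}
shows that $C_1,C_2>0$ with three wells. With a single well $C_1$ may vanish at
isolated frequencies, as Scolan [1997] observed. The amplitudes (\ref{amp}) differ
from the elementary expressions printed in [Miwadinou et al., 2015].

Put $C_U=C_D=|C_1|$ and $C_R=C_L=C_2$. For a cycle $\gamma$, let $m_\gamma$ and
$C_\gamma$ be the sums of $m_e$ and $C_e$ over its edges.

\begin{theorem}\label{T1}
Fix $\lambda,\delta,\mu,\beta,k_1$ and a cycle $\gamma$.
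\begin{itemize}
\item[(a)] If $FC_\gamma<|m_\gamma|$, there is an $N$ in which, for all small
$\eps$, no solution follows $\gamma$.
\item[(b)] The region $\{(\omega,F):FC_\gamma>|m_\gamma|\}$ contains a relatively
closed set $\mathcal X$ of measure zero with the following property. For each
$(\omega,F)$ in the region and outside $\mathcal X$ there is a finite set
$\Phi\subset\mathbb R/2\pi\mathbb Z$ such that, given $N$ and $\sigma>0$, there is
a horseshoe along $\gamma$ in $N$ for all small $\eps$ with
$\operatorname{dist}(\nu\ln\eps,\Phi)\ge\sigma$.

If $FC_\gamma$ is confined to a compact subset of $(|m_\gamma|,\infty)$ and
$\omega$ is large enough, then $(\omega,F)\notin\mathcal X$ and $\Phi$ is empty.
\item[(c)] Let $\gamma\ne\gamma_{\rm out}$. For every $(\omega,F)$ with
$FC_\gamma>|m_\gamma|$ there is an arc of $\mathbb R/2\pi\mathbb Z$ such that,
given $N$, there is a horseshoe along $\gamma$ in $N$ for all small $\eps$ with
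$\nu\ln\eps$ in that arc.
\end{itemize}
\end{theorem}

Since $\sigma$ is arbitrary, the chaotic values of $\eps$ in (b) have density one
on the scale of $\ln\eps$. In (c) they have positive lower density.

\subsection{Passage near a saddle}

When a solution crosses $\Sigma_e$ at time $\tau$, we record $\tau$ and
\[
z=\frac{H-V(a)}{\eps}-\int_{-\infty}^0y_e(t)\,
\bigl[Q(x_e,y_e)+F\cos\omega(t+\tau)\bigr]\,dt .
\]
Primes denote the values at the next crossing. The following lemma justifies, in
the form we need, the separatrix map of Zaslavskii and Filonenko [1968] and
Chirikov [1979].

\begin{lemma}\label{L1}
(i) For every $\sigma>0$ there is an $N$ such that, for small $\eps$, the
following holds for solutions that stay in $N$. Consecutive crossings form a turn
or a pass, and
\[
|z'-z-M_e(\tau)|\le\sigma,\qquad z'\le\sigma\ \text{at a turn},\qquad
z'\ge-\sigma\ \text{at a pass}.
\]
A solution with no further crossing tends to a saddle orbit.

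(ii) Let $(\tau,z)$ range over a compact set on which $z+M_e(\tau)$ is negative
(or, with three wells, positive). For small $\eps$ the solution makes a turn
(respectively a pass). As $\eps\to0$, its distance from $\Gamma$ tends to zero and,
uniformly,
\[
z'=z+M_e(\tau)+o(1),\qquad
\tau'=\tau+\frac1\Lambda\ln\frac{h_0}{\eps|z'|}+o(1),\qquad
h_0=2\Lambda^2a^2(1+\Psi)^2 .
\]
\end{lemma}

\begin{proof}
Let $\xi=(\xi_1,\xi_2)$ be the displacement from the saddle orbit near
$(\pm a,0)$. Write $V(a)-V(\pm a+\xi_1)=q(\xi_1)^2/2$ with
$q=\Lambda\xi_1+O(\xi_1^2)$, and put $u=(\xi_2+q)/\sqrt2$ and
$v=(\xi_2-q)/\sqrt2$. The saddle orbit is within $O(\eps)$ of the saddle, so
\begin{gather*}
\dot u=q'(\xi_1)u+O(\eps|\xi|),\qquad \dot v=-q'(\xi_1)v+O(\eps|\xi|),\\
H-V(a)=uv+O(\eps|\xi|+\eps^2).
\end{gather*}
Consider the box $|u|,|v|\le b$ with $b$ small. In it,
$\frac d{dt}(|u|-|v|)\ge\frac\Lambda4(|u|+|v|)$. Hence $\int|\xi|\,dt=O(b)$ over
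any stay in the box, and a solution that never leaves it tends to the saddle
orbit. Since $\frac d{dt}(uv)=O(\eps|\xi|^2)$, the product $uv$ changes by
$O(\eps b^2)$ during the stay.

(i) Fix $b$, and then take $N$ and $\eps$ small. Between a section and a box the
solution shadows an edge for a bounded time, and
$\dot H=\eps y(Q+F\cos\omega t)$. The parts of the Melnikov integrals that lie in
the box are $O(b)$. Therefore
\begin{equation}\label{uv}
uv/\eps=z+M_e(\tau)+O(b)+o(1)=z'+O(b)+o(1)
\end{equation}
throughout the stay. At a turn $\xi_2$ vanishes at some moment, and then $uv\le0$.
At a pass $\xi_1$ vanishes at some moment, and then $uv\ge0$. Choosing $b$ small
proves (i).

(ii) By the first equality in (\ref{uv}), $uv$ has the sign of $z+M_e(\tau)$ and
$|uv|$ is comparable to $\eps$. So the solution leaves the box through $|u|=b$,
along the edge selected by that sign. Moreover $\eps|v|/|u|=O(v^2)$, which gives
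\[
\frac d{dt}\ln|u|=\Lambda+O(|\xi|)+O(\eps).
\]
At entry $|u|=|uv|/b$. The time in the box is thus
$\Lambda^{-1}\ln\bigl(b^2/(\eps|z'|)\bigr)+O(b)+o(1)$. By (\ref{tail}), each of the
two times between the box and a section is
$\Lambda^{-1}\ln(\sqrt{h_0}/b)+O(b)+o(1)$. Add the three times, let $\eps\to0$,
and then let $b\to0$.
\end{proof}

\subsection{Chaos along one cycle}

\noindent{\bf Proof of Theorem \ref{T1}(a).}
Let $\gamma$ have $n$ edges. By Lemma \ref{L1}(i), the change of $z$ over one
circuit differs from $m_\gamma$ by at most $FC_\gamma+n\sigma$. For small $\sigma$
it has a fixed sign and is bounded away from zero. For fixed $\eps$, however, $z$
is bounded on $N$. \qed

\medskip
For (b) and (c) we use four known facts about smooth surface diffeomorphisms.
\begin{itemize}
\item[(F1)] If the stable and unstable curves of a saddle cross topologically,
every neighbourhood of the closure of the crossing orbit contains a compact
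invariant set of positive entropy [Burns and Weiss, 1995].
\item[(F2)] Every neighbourhood of such a set contains a hyperbolic horseshoe
[Katok, 1980].
\item[(F3)] Suppose that an iterate stretches each of two disjoint rectangles
across both, in the sense of covering relations, as happens near any hyperbolic
horseshoe. Then the same holds for every $C^0$-close map, and each such map has a
compact invariant set of positive entropy [Zgliczy\'nski and Gidea, 2004].
\item[(F4)] A real diffeomorphism of the plane that extends to a holomorphic
automorphism of $\mathbb C^2$ has no saddle connection: no unstable branch of a
saddle coincides with a stable branch of a saddle [Ushiki, 1980].
\end{itemize}

Write $\gamma=(e_0,\dots,e_{n-1})$. Put $s=1$ for $\gamma_{\rm out}$ and $s=-1$
for the other cycles, and replace $z$ by $sz$. By (\ref{mel}), the phase of the
Melnikov function shifts by exactly $2\pi/n$ from each edge of $\gamma$ to the
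next. On $\Sigma_{e_j}$ we therefore use the angle
$\theta=\omega\tau-\varphi_\gamma-2\pi j/n$, with a suitable constant
$\varphi_\gamma$. By Lemma \ref{L1}(ii), the map from this section to the next is
$o(1)$-close to
\begin{equation}\label{S}
S_j:\quad z'=z+s\,m_{e_j}+FC_{e_j}\cos\theta,\qquad
\theta'=\theta-\nu\ln(z'/Z)\pmod{2\pi}
\end{equation}
on compact subsets of $\{z'>0\}$. Here $Z>0$ is any solution of
\begin{equation}\label{Z}
\nu\ln\frac{h_0}{\eps Z}\equiv\frac{2\pi}n\pmod{2\pi}.
\end{equation}
Facts (F3) and (F2) now give the following principle.

\begin{quote}
$(*)$ Suppose that $S=S_{n-1}\circ\dots\circ S_0$ has a horseshoe, or the covering
relations of (F3), for every $Z$ in a compact set. Then (\ref{sys}) has a
horseshoe along $\gamma$ in any given $N$, for all small $\eps$ for which
(\ref{Z}) has a solution in that set.
\end{quote}

For each $\eps$, (\ref{Z}) has arbitrarily large solutions. They correspond to
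resonances ever further from the separatrix, on the scale $\eps$. To examine them,
put
\[
f=FC_\gamma,\qquad\kappa=\frac1\nu,\qquad\eta^2=\frac{\nu f}Z,\qquad
z=Z(1+\kappa\eta p).
\]
Then $S_j$ becomes
\begin{equation}\label{T}
T_j:\quad p'=p+\eta(\alpha_j+w_j\cos\theta),\qquad
\theta'=\theta-\kappa^{-1}\ln(1+\kappa\eta p'),
\end{equation}
with $\alpha_j=s\,m_{e_j}/f$ and $w_j=C_{e_j}/C_\gamma$. We have $w_j\ge0$ and
$\sum w_j=1$. The condition $FC_\gamma>|m_\gamma|$ says that
$\alpha=\sum\alpha_j$ satisfies $|\alpha|<1$. The maps (\ref{T}) are analytic in
all their parameters, including at $\kappa=0$, where $\theta'=\theta-\eta p'$.

The composition $T=T_{n-1}\circ\dots\circ T_0$ is, up to $O(\eta^2)$, an Euler step
of length $\eta$ for the pendulum with torque
\begin{equation}\label{pend}
\dot\theta=-np,\qquad\dot p=\alpha+\cos\theta .
\end{equation}
This system conserves $np^2/2+\alpha\theta+\sin\theta$. It has a saddle with a
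homoclinic orbit, which is contractible if $\alpha\ne0$ and goes once around the
cylinder if $\alpha=0$. Take an arc of this orbit on which $p\ne0$ and which is
traversed in time $3$. Let $J$ be its projection to the $\theta$ axis.

\begin{lemma}\label{L2}
Let $(\kappa,\alpha_j,w_j)$ range over a compact set with $\kappa\ge0$, on which
either $\alpha=0$ throughout or $0<|\alpha|<1$ throughout. There is $\eta_0>0$ such
that for $0<\eta<\eta_0$ the map $T$ has a saddle $O$ whose unstable and stable
curves follow the homoclinic orbit. Over $J$ they are graphs $p=P^u(\theta)$ and
$p=P^s(\theta)$. The difference $d=P^u-P^s$ is analytic in $\theta$ and in the
parameters, and it either changes sign or vanishes identically.
\end{lemma}

\begin{proof}
As $\eta\to0$, the map $G=T^{\lfloor1/\eta\rfloor}$ converges in $C^1$, on compact
sets, to the time-one map of (\ref{pend}). So $G$ has a unique fixed point $O$
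near the saddle, and compact arcs of its invariant curves converge in $C^1$ to the
separatrices. The map $T$ commutes with $G$ and is close to the identity. Hence it
fixes $O$, has positive multipliers there, and has the same invariant curves.
Analyticity follows from the analytic stable manifold theorem. Also $d\to0$
uniformly as $\eta\to0$.

The last claim is a form of Poincar\'e's area argument. On a closed curve, $T_j$
changes $\oint p\,d\theta$ by $2\pi\eta\alpha_j$ times the winding number. Let
$J_0\subset J$ correspond to the middle part of the arc, of duration $1/2$. For
$\theta_0\in J_0$, let $c$ be the closed curve that runs from $O$ along the
unstable curve to $(\theta_0,P^u(\theta_0))$, then vertically to the stable curve,
and along it back to $O$. Either $\alpha=0$ or $c$ is contractible. In both cases
$p\,d\theta$ has zero integral over $Gc-G^{-1}c$.

This chain is a closed curve over $J$. It consists of arcs of the two graphs,
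joined by two arcs of length $O(|d(\theta_0)|)$. Integrating
$(p-P^s(\theta))\,d\theta$ over it gives
\[
\int_{\theta_-}^{\theta_+}d(\theta)\,d\theta=O\bigl(d(\theta_0)^2\bigr)
\]
uniformly in $\eta$, for some interval $[\theta_-,\theta_+]$ that contains $J_0$.
Suppose that $d$ does not change sign, and let $\theta_0$ minimize $|d|$ on $J_0$.
Then $|J_0|\,|d(\theta_0)|=O(d(\theta_0)^2)$, which for small $\eta$ forces
$d(\theta_0)=0$. The integral then vanishes, and so $d\equiv0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}(b).}
The change from $(\omega,F)$ to $(\kappa,f)$ is a diffeomorphism onto its image.
The $\alpha_j$ depend analytically on $f$, and the $w_j$ depend analytically on
$\kappa>0$. (The $w_j$ are constant unless $n=4$.) Fix $\kappa_1>0$ and
$|m_\gamma|<f_1<f_2$. Lemma \ref{L2} gives one $\eta_0$ for all
$\kappa\in[0,\kappa_1]$, all $f\in[f_1,f_2]$ and all weights $w_j$. In the box
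\[
\Omega=\{0<\kappa<\kappa_1,\ f_1<f<f_2,\ 0<\eta<\eta_0\},
\]
let $\mathcal E$ be the set where $d\equiv0$. Locally it is the zero set of the
analytic function $\int_Jd^2\,d\theta$. Since $\Omega$ is connected, $\mathcal E$
either has measure zero or is all of $\Omega$.

Fix $\eta_1\in(0,\eta_0)$. At $\kappa=0$ the lift of $T$ is a composition of
entire shears, and hence an automorphism of $\mathbb C^2$. By (F4), $d\not\equiv0$
at $\kappa=0$, $\eta=\eta_1$, for all $f\in[f_1,f_2]$ and all weights. These
parameters form a compact set. By continuity,
\begin{equation}\label{near}
d\not\equiv0\quad\text{for all small $\kappa$, all $f\in[f_1,f_2]$ and all $\eta$
near $\eta_1$.}
\end{equation}
So $\mathcal E$ has measure zero. Let $\mathcal X$ be the set of $(\kappa,f)$ for
which $d\equiv0$ for all small $\eta$, or equivalently for all $\eta<\eta_0$. It is
closed, and it has measure zero by Fubini's theorem. Its definition does not
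depend on the box, and countably many boxes cover all admissible $(\kappa,f)$.

Let $(\kappa,f)\notin\mathcal X$. By analyticity, $d\equiv0$ for only finitely many
$\eta$ in the compact interval $I=[e^{-\pi\kappa}\eta_1,\eta_1]$. For every other
$\eta\in I$, the function $d$ changes sign, so $T$ has a horseshoe by (F1) and
(F2). Condition (\ref{Z}) reads
\[
\nu\ln\eps\equiv2\nu\ln\eta+\nu\ln\frac{h_0}{\nu f}-\frac{2\pi}n\pmod{2\pi}.
\]
As $\eta$ runs over $I$, the right side goes exactly once around the circle. Let
$\Phi$ be the image of the finitely many exceptional $\eta$, and apply $(*)$.

Finally, $I$ shrinks to $\eta_1$ as $\omega\to\infty$. By (\ref{near}) it then
contains no exceptional $\eta$. \qed

\medskip
Part (c) uses the idea of the secondary Melnikov function [Rom-Kedar, 1995]. The
limit return map along any closed word of turns and passes has the form
\[
(\theta,z)\mapsto\bigl(\Theta(\theta,z)-\nu\ln W(\theta,z),\ W(\theta,z)\bigr),
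\]
if the sign of $z$ is chosen so that the closing turn or pass requires $W>0$. The
functions $\Theta$ and $W$ are smooth, also at $z=0$, wherever the intermediate
values of $z$ are nonzero with the signs that the word requires.

\begin{lemma}\label{L3}
If $W(\theta_0,0)=0$ and $\partial_\theta W(\theta_0,0)\ne0$ at such a point, then
the map has the covering relations of (F3).
\end{lemma}

\begin{proof}
Choose $\rho<1$ small, and then $z_0$ small, so that on
$[\theta_0-\rho,\theta_0+\rho]\times[0,z_0]$ the following hold:
$\partial_\theta W\ne0$; $\Theta$ varies by less than $1$; and $W<0$ on one
vertical side while $W>z_0$ on the other. Choose two disjoint closed intervals of
values of $W$ in $(0,z_0)$, on each of which $\Theta(\theta_0,0)-\nu\ln W$ runs
through $[\theta_0-\pi,\theta_0+\pi]$ modulo $2\pi$. Take $z_->0$ below both.

In the rectangle $[\theta_0-\rho,\theta_0+\rho]\times[z_-,z_0]$, the points where
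$W$ lies in these intervals form two disjoint vertical strips. Each strip is mapped
into $z_-<z<z_0$, and its two sides land on opposite sides of the rectangle. So
each strip is stretched across both.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}(c).}
If $n=1$, or if $\gamma=\gamma_0$ and $m_U=m_D$, all the $S_j$ coincide. Lemma
\ref{L3} then applies to $S_0$ for every $Z$.

Otherwise $\gamma=\gamma_0$, and we label the edges so that
$s\,m_{e_0}>s\,m_{e_1}$. Choose $\theta_0\in(0,\pi)$ with
$s\,m_\gamma+f\cos\theta_0=0$. The point $(\theta_0,0)$ is sent by $S_0$ to height
$z_1=s(m_{e_0}-m_{e_1})/2>0$. Take $Z=z_1$. Then the image angle $\theta_1$ equals
$\theta_0$, and
\[
\partial_\theta\theta_1=1+\frac{\nu f\sin\theta_0}{2z_1}>0 .
\]
For $S_1\circ S_0$ we have
$W=z+s\,m_\gamma+\frac f2(\cos\theta+\cos\theta_1)$. At $(\theta_0,0)$ this
vanishes and has negative $\theta$-derivative, so Lemma \ref{L3} applies. The
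covering relations persist for nearby $Z$, and $(*)$ gives the arc. \qed

\subsection{The single well case}

\begin{theorem}\label{T2}
Let $\delta<0$ and $C_1\ne0$, and put
\[
F_c=\frac{|\mu A_1|}{|C_1|}
=\frac{|\mu A_1|\sinh\pi\nu}{2\pi a\nu\,|\operatorname{Re}P_{i\nu}(\Psi)|}.
\]
For all $\beta$ and $k_1$, the system is regular near $\Gamma$ if $F<F_c$. If
$F>F_c$, it has horseshoes along $\gamma_0$ as in Theorem \ref{T1}(b) and (c). If
$C_1=0$ and $\mu A_1\ne0$, it is regular near $\Gamma$ for every $F$.
\end{theorem}

\begin{proof}
We have $m_{\gamma_0}=-2\mu A_1$ and $C_{\gamma_0}=2|C_1|$. A solution in $N$ that
crosses sections infinitely often follows $\gamma_0$. Any other solution that stays
in $N$ tends to a saddle orbit, by Lemma \ref{L1}(i). Now apply Theorem \ref{T1}.
\end{proof}

\subsection{The three well case}

The least of the four cycle thresholds is
\[
F_c=\min\Bigl\{\frac{|\mu A_1|}{C_1},\ \frac{|\mu A_2+k_1K|}{C_2},\
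\frac{|\mu A_2-k_1K|}{C_2},\ \frac{|\mu(A_1+A_2)|}{C_1+C_2}\Bigr\}.
\]
A solution may also mix turns and passes, and so we introduce
\[
G_\pm=\max\Bigl\{\frac{|\mu A_1|\pm\beta B}{C_1},\
\frac{|\mu(2A_1+A_2)\pm k_1K|}{2C_1+C_2}\Bigr\}.
\]

\begin{theorem}\label{T3}
If $F>F_c$, there are horseshoes, as in Theorem \ref{T1}, along a cycle that
attains the minimum. If $F<\min\{F_c,G_+,G_-\}$, the system is regular near
$\Gamma$. Thus $F_c$ is the exact onset whenever
\begin{equation}\label{cond}
F_c\le\min\{G_+,G_-\}.
\end{equation}
\end{theorem}

\begin{proof}
Only the second statement needs proof. Take $\sigma$ in Lemma \ref{L1}(i) so small
that, for each cycle $\gamma$, the change of $z$ over a circuit has the sign of
$m_\gamma$ and exceeds $2\sigma$ in modulus. (Here $z$ has its original sign.)
Suppose that a solution stays in $N$ and crosses sections infinitely often. Its
values of $z$ are bounded.

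\emph{Step 1: eventually $RR$ and $LL$ do not occur.} If $m_R>0$, every run of
$R$'s is finite, because $z$ grows. After a pass $UR$ the next value of $z$ exceeds
$\sigma$, so $R$ is not repeated. If $m_R<0$, then after a turn $RR$ the next value
is below $-\sigma$. So $R$ would repeat forever and $z$ would be unbounded. The same
argument applies to $L$.

\emph{Step 2: the itinerary is eventually periodic.} By Step 1 it is eventually
$U[R]D[L]U[R]D[L]\dots$, where each bracketed edge is taken or skipped. Call the
latest choices about $R$ and $L$ the state. Suppose that the choice about $R$
changes. There are four cases.
\begin{center}
\begin{tabular}{lllll}
$L$ is & $R$ becomes & word & begins, ends with & hence\\\hline
skipped & taken & $DU$ & turn, pass & $m_{\gamma_0}>0$\\
skipped & skipped & $DU$ & pass, turn & $m_{\gamma_0}<0$\\
taken & taken & $DLUR$ & turn, pass & $m_{\gamma_{\rm out}}>0$\\
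taken & skipped & $RDLU$ & pass, turn & $m_{\gamma_{\rm out}}<0$
\end{tabular}
\end{center}
The last column follows because $z$ changes by at least $-2\sigma$ from a turn to a
pass, and by at most $2\sigma$ from a pass to a turn. The same table, with $(U,R)$
and $(D,L)$ exchanged, covers a change of the choice about $L$.

So the state ``both skipped'' can be left only if $m_{\gamma_0}>0$ and entered only
if $m_{\gamma_0}<0$. The state ``both taken'' can be entered only if
$m_{\gamma_{\rm out}}>0$ and left only if $m_{\gamma_{\rm out}}<0$. Every change
enters or leaves one of these two states, so there are at most two changes. The
itinerary therefore ends by repeating $UD$, $URDL$, $URD$ or $UDL$. The first two
words would make $z$ unbounded.

\emph{Step 3: the mixed words.} In the repeated word $URD$, the edge $U$ leads from
a turn to a pass and $D$ leads from a pass to a turn. Hence
$m_U+FC_1\ge-3\sigma$ and $m_D-FC_1\le3\sigma$, that is,
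\[
FC_1\ge|\mu A_1|+\beta B-3\sigma .
\]
Since $z$ is bounded, we also have
$F(2C_1+C_2)\ge|m_U+m_R+m_D|-3\sigma$. For small $\sigma$ these two inequalities
contradict $F<G_+$. In the same way $UDL$ contradicts $F<G_-$.

So there are finitely many crossings, and Lemma \ref{L1}(i) completes the proof.
\end{proof}

Condition (\ref{cond}) holds in each of the following cases:
\begin{itemize}
\item $\beta=0$ or $\mu=0$;
\item $k_1=0$ and $A_1A_2\ge0$, since the second entry of $G_\pm$ is then a mediant
of $|\mu A_1|/C_1$ and $|\mu A_2|/C_2$;
\item $|k_1|K\ge|\mu|\,\bigl(|2A_1+A_2|+|A_1|(2+C_2/C_1)\bigr)$.
\end{itemize}

Some condition of this kind is needed. Suppose that $\beta B>|\mu A_1|$ and
$m_U+m_D+m_L=0$. Start the word $DLU$ at $z=0$ with $F$ small. The intermediate
values are $m_D+O(F)>0$ and $-m_U+O(F)>0$, as the word requires. As $F\to0$, the
function $W(\cdot,0)/F$ converges in $C^1$ to a sinusoid. Its complex amplitude is
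a nonzero quadratic polynomial in $e^{-i\nu\ln\eps}$. Away from the roots, Lemma
\ref{L3} gives horseshoes for arbitrarily small $F$. Yet $F_c>0$ if
$\mu A_1(A_1+A_2)\ne0$.

\section{Comparison with the classical criterion}

By (\ref{mel}), both heteroclinic Melnikov functions have simple zeros exactly when
\[
F>F_{\rm cl}=\frac{|\mu A_1|+|\beta|B}{|C_1|}.
\]
For a single well, therefore,
\[
\frac{F_{\rm cl}}{F_c}=1+\frac{|\beta|B}{|\mu A_1|},
\]
which can be arbitrarily large. In the range
$|\mu A_1|<F|C_1|<|\beta|B-|\mu A_1|$, neither Melnikov function has a zero, and
still there are horseshoes. The reason is that the term $\beta\dot x^2$ returns on
one half of an oscillation the energy that it removes on the other. It separates
the manifolds of the saddle orbits, but at first order it dissipates nothing.

As an example, take the values used in Fig.~6 of [Miwadinou et al., 2015]:
\[
\lambda=-0.6,\quad\delta=0.05,\quad\mu=0.0005,\quad\beta=k_1=0.05,\quad\omega=1 .
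\]
We read them as coefficients in (\ref{sys}). Then $a^2=2$, $\Lambda^2=1.6$ and
$r=1/6$, so that $B>1.379$ and $K>17.1$. The separatrix is
$y^2=(2-x^2)^2(14-x^2)/60$. Bounding $|y-y^3|$ by its maximum on each edge gives
$0<A_1<1.09$ and $|A_2|<32$. The inequality $C_e\le\int|y_e|\,dt$ gives $C_1<2.83$
and $C_2<4.66$. By (\ref{md}), $\operatorname{Re}P_{i\nu}(\Psi)\ge1$, so
$C_1>1.18$.

It follows that $F_c<4.7\times10^{-4}$ and $G_\pm>0.08$, so (\ref{cond}) holds. On
the other hand, none of the four Melnikov functions has a zero for $F<0.024$. As
$\eps\to0$, chaos thus begins at less than one fiftieth of the smallest amplitude
that the classical criterion detects.

\section{Discussion and conclusions}

The threshold of chaos along a cycle of separatrices is the ratio (\ref{main}) of
the net work of the damping to the largest work that the forcing can supply in one
circuit. For a single well this gives the exact onset for all values of the damping
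coefficients. It depends on $\mu$ and not on $\beta$ or $k_1$, in contrast with the
dependence on $\beta$ reported in [Miwadinou et al., 2015]. For three wells it gives
the exact threshold of each cycle, including the outer one, and the exact onset
under (\ref{cond}).

The proof of Theorem \ref{T1} uses nothing about $Q$ except smoothness. It applies
to any smooth damping law, with $m_e=\int_eQ\,dx$. In particular, a steady heeling
moment of order $\eps$ cancels from $m_{\gamma_0}$ and does not move the onset for a
single well.

The results have limits. When (\ref{cond}) fails, we know only that the onset lies
between $\min\{G_+,G_-\}$ and $F_c$. Outside the high-frequency range of Theorem
\ref{T1}(b), we have not shown that the exceptional sets $\mathcal X$ and $\Phi$ are
empty. All statements concern a neighbourhood of the separatrix and small $\eps$,
for which we give no explicit bound. Finally, the horseshoes are not attractors,
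and close to the threshold they may be too thin to show in computed basins of
attraction.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bertozzi, A. L. [1988] Heteroclinic orbits and chaotic dynamics in planar fluid
flows, \emph{SIAM J. Math. Anal.} 19, 1271--1294.

Bikdash, M., Balachandran, B. and Nayfeh, A. H. [1994] Melnikov analysis for a ship
with a general roll-damping model, \emph{Nonlinear Dyn.} 6, 101--124.

Burns, K. and Weiss, H. [1995] A geometric criterion for positive topological
entropy, \emph{Commun. Math. Phys.} 172, 95--118.

Chirikov, B. V. [1979] A universal instability of many-dimensional oscillator
systems, \emph{Phys. Rep.} 52, 263--379.

Erd\'elyi, A., Magnus, W., Oberhettinger, F. and Tricomi, F. G. [1953]
\emph{Higher Transcendental Functions}, Vol.~I, McGraw-Hill.

Falzarano, J. M., Shaw, S. W. and Troesch, A. W. [1992] Application of global
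methods for analyzing dynamical systems to ship rolling motion and capsizing,
\emph{Int. J. Bifurcation and Chaos} 2, 101--115.

Gonchenko, S. V., Sim\'o, C. and Vieiro, A. [2013] Richness of dynamics and global
bifurcations in systems with a homoclinic figure-eight, \emph{Nonlinearity} 26,
621--678.

Greenspan, B. and Holmes, P. [1984] Repeated resonance and homoclinic bifurcation
in a periodically forced family of oscillators, \emph{SIAM J. Math. Anal.} 15,
69--97.

Katok, A. [1980] Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms, \emph{Publ. Math. IH\'ES} 51, 137--173.

Litvak-Hinenzon, A. and Rom-Kedar, V. [1997] Symmetry-breaking perturbations and
strange attractors, \emph{Phys. Rev. E} 55, 4964.

Miwadinou, C. H., Monwanou, A. V., Hinvi, L. A., Koukpemedji, A. A., Ainamon, C.
and Chabi Orou, J. B. [2015] Melnikov chaos in a modified Rayleigh--Duffing
oscillator with $\phi^6$ potential, arXiv:1508.05664.

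Morozov, A. D. and Kostromina, O. S. [2014] On periodic perturbations of asymmetric
Duffing--Van-der-Pol equation, arXiv:1412.1126.

Rom-Kedar, V. [1995] Secondary homoclinic bifurcation theorems, \emph{Chaos} 5,
385--401.

Scolan, Y.-M. [1997] Technical note on ship rolling associated to high degree
polynomial restoring moment using the Melnikov method, \emph{Appl. Ocean Res.} 19,
225--234.

Ushiki, S. [1980] Sur les liaisons-cols des syst\`emes dynamiques analytiques,
\emph{C. R. Acad. Sci. Paris} 291, 447--449.

Wang, Q. and Ott, W. [2011] Dissipative homoclinic loops of two-dimensional maps
and strange attractors with one direction of instability, \emph{Comm. Pure Appl.
Math.} 64, 1439--1496.

Yagasaki, K. [2023] Periodic perturbations of codimension-two bifurcations with a
double zero eigenvalue in dynamical systems with symmetry, arXiv:2302.06861.

Zaslavskii, G. M. and Filonenko, N. N. [1968] Stochastic instability of trapped
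particles and conditions of applicability of the quasi-linear approximation,
\emph{Sov. Phys. JETP} 27, 851--857.

Zgliczy\'nski, P. and Gidea, M. [2004] Covering relations for multidimensional
dynamical systems, \emph{J. Differential Equations} 202, 32--58.
\par}
\end{document}
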